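# Sharp invariance principles for locally stationary time series in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrichs and Rodríguez proved a functional central limit theorem (FCLT) for locally stationary time series in a Banach space with a Schauder basis, under a bracketing entropy condition. We prove an FCLT in every separable Banach space with no entropy condition. The marginals must satisfy the i.i.d. central limit theorem, and dependence and time regularity are measured in Pisier's CLT norm. We find the exact trade-off between the decay of dependence, the regularity in time and the Rademacher type of the space. We also show that Wu's summability condition alone suffices exactly in spaces of type 2. Finally, we prove a bracketing theorem that contains the theorem of Heinrichs and Rodríguez and removes or weakens each of its hypotheses.

## 1. Introduction

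### 1.1 Setting

Let $B$ be a real separable Banach space, let $(\eta_i)_{i\in\mathbb Z}$ be i.i.d., and put $\xi_i=(\eta_i,\eta_{i-1},\dots)$. We study
$$X_i=X_{i,n}=H(i/n,\xi_i),\qquad S_k=X_1+\dots+X_k,\qquad G_n(t)=n^{-1/2}S_{\lfloor nt\rfloor},$$
where each $H_u:=H(u,\xi_0)$ is an integrable, centred, $B$-valued variable. We say that *the FCLT holds* if $G_n$ converges weakly in $D([0,1],B)$ to a continuous centred Gaussian process $G$ such that, for $b,c\in B^*$,
$$E[b(G(s))c(G(t))]=\int_0^{s\wedge t}\sum_{k\in\mathbb Z}E\big[b(H(u,\xi_0))\,c(H(u,\xi_k))\big]\,du.\tag{1}$$

Write $\|Y\|_p=(E\|Y\|^p)^{1/p}$. If $Y$ is a function of the innovations, let $\partial_lY=Y-Y^{(l)}$, where $Y^{(l)}$ is obtained by replacing $\eta_l$ with an independent copy $\eta_l'$. Wu's physical dependence coefficients [W] and their tails are
$$\delta_k=\sup_u\|\partial_{-k}H_u\|_2,\qquad \Theta_m=\sum_{k\ge m}\delta_k .$$

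The space $B$ has *type* $p\in[1,2]$ if $\|\sum\epsilon_ix_i\|_p\le T_p(\sum\|x_i\|^p)^{1/p}$ for all finite families $(x_i)$, where the $\epsilon_i$ are independent signs. Every space has type 1. Throughout, $F$ denotes a finite-dimensional subspace, $q_F:B\to B/F$ is the quotient map, and $\mathbb D=\{1,2,4,\dots\}$.

### 1.2 Previous results

To our knowledge, the best result in this setting is that of Heinrichs and Rodríguez [HR]. They prove the FCLT under the following assumptions:

- $B$ has a Schauder basis;
- moments of order $2+\kappa$ are bounded, and $u\mapsto H_u$ is Lipschitz in $L^2$;
- the $L^{2+\kappa}$ dependence coefficients are monotone, have summable tails, and satisfy a further block-length condition;
- the dual unit ball satisfies a bracketing entropy condition of the kind introduced by Phandoidaen and Richter [PR], together with a truncation condition.

The entropy condition is restrictive. We show in Section 6 that it fails for i.i.d. Brownian motions in $C[0,1]$.

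For stationary sequences, invariance principles under Hannan's condition or the Maxwell–Woodroofe condition are known in 2-smooth spaces [DMP, C], and under the latter in spaces of cotype 2 [C]. See also [B]. In an arbitrary space, stationary *linear* processes with summable coefficients inherit the FCLT from their innovations [RS]. For mixing sequences, and for results specific to $C[0,1]$, see [D, DKA, KK].

### 1.3 New results

For a centred variable $Y$ with independent copies $Y^1,Y^2,\dots$, put $\bar Y_N=N^{-1/2}(Y^1+\dots+Y^N)$. We say that $Y$ *satisfies the CLT* if $\bar Y_N$ converges weakly. Pisier's norm is
$$\|Y\|_{\rm clt}=\sup_NE\|\bar Y_N\|.$$
It equals $E\|Y\|$ for Gaussian $Y$, and it is at most $2T_2\|Y\|_2$ in a space of type 2. Define
$$\delta_k^*=\sup_u\|\partial_{-k}H_u\|_{\rm clt},\qquad \Theta_m^*=\sum_{k\ge m}\delta_k^*,\qquad V_\alpha=\sup_{u_0<\dots<u_r}\Big(\sum_{j=1}^r\|H_{u_j}-H_{u_{j-1}}\|_{\rm clt}^{1/\alpha}\Big)^{\alpha}.$$
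The variation $V_\alpha$ is finite if $u\mapsto H_u$ is piecewise $\alpha$-Hölder for $\|\cdot\|_{\rm clt}$.

**Theorem 1 (no entropy condition).** *Let $B$ have type $p\in[1,2)$ and put $\gamma=1/p-1/2$. Suppose that each $H_u$ satisfies the CLT. The FCLT holds in each of the following cases.*

*(a) $H$ does not depend on $u$, and $\sum_kk^\gamma\delta_k^*<\infty$.*

*(b) $V_\alpha<\infty$ for some $\alpha\in(\gamma,1]$ and, with $\theta=\gamma/\alpha$,*
$$\sum_{m\in\mathbb D}m^{\theta/2}\,(m^\gamma\Theta_m^*)^{1-\theta}<\infty .$$
*This series converges if $\delta_k^*=O(k^{-\beta})$ with*
$$\beta>\beta_*(\alpha):=1+\gamma+\frac{\gamma}{2(\alpha-\gamma)}.$$

Taking $p=1$ covers every separable Banach space. Then $\sum\sqrt k\,\delta_k^*<\infty$ suffices in the stationary case, and $\beta>2$ suffices in the Lipschitz case. For i.i.d. sequences, the hypothesis of (a) is also necessary.

The exponents are sharp. Put $\beta_*(\alpha)=\infty$ for $\alpha\le\gamma$.

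**Theorem 2 (sharpness).** *For each $p\in[1,2)$ there is a separable space of type $p$ in which the following hold. For $p=1$ one can take $C[0,1]$.*

*(a) If $0\le\omega_k=o(k^\gamma)$, there is a stationary process whose marginal satisfies the CLT, with $\sum\omega_k\delta_k^*<\infty$, for which $(G_n(1))_n$ is not tight.*

*(b) Let $\alpha\in(0,1]$ and let $\beta\le\beta_*(\alpha)$ be finite, with strict inequality if $\alpha=1$. There is an $H$ such that each $H_u$ satisfies the CLT, $u\mapsto H_u$ is $\alpha$-Hölder for $\|\cdot\|_{\rm clt}$, and $\delta_k^*=O(k^{-\beta})$, but $(G_n(1))_n$ is not tight.*

In particular, the summability condition for linear processes in [RS] does not extend to nonlinear ones.

The remaining two theorems use only the ordinary $L^2$ coefficients. A map is *regulated* if it has one-sided limits everywhere, or equivalently if it is a uniform limit of step functions. Consider the condition
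$$u\mapsto H_u\text{ is regulated in }L^2(B),\qquad \sum_k\delta_k<\infty.\tag{W}$$

**Theorem 3 (type 2).** *The FCLT holds for every $B$-valued process satisfying (W) if and only if $B$ has type 2.*

This includes spaces with no 2-smooth renorming, such as James's nonreflexive space of type 2 [J]. The martingale results above do not apply to these spaces, even in the stationary case.

To state the last theorem, put
$$w_1(\sigma)=\sigma+\sum_{k\ge1}\min(\sigma,\delta_k),\qquad w_2(\sigma)=\inf_{m\ge1}(\sqrt m\,\sigma+\Theta_m),\qquad w=\min(w_1,w_2).$$
Up to constants, $w_1$ is the modulus used in [PR, HR]. Write $\|f\|_{2,n}^2=n^{-1}\sum_iEf(X_i)^2$. For $A\subset B^*$ let $\Delta_A(x)=\sup_{b,c\in A}(b-c)(x)$. Let $N_n(\varepsilon,F)$ be the least number of sets $A$ with $w(\|\Delta_A\|_{2,n})\le\varepsilon$ that cover
$$K_F=\{b\in B^*:\|b\|\le1,\ b|_F=0\},$$
and set $J_n(F)=\int_0^\infty\sqrt{\log N_n(\varepsilon,F)}\,d\varepsilon$.

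**Theorem 4 (bracketing).** *Let $B$ be any separable Banach space and assume (W). With a universal constant $C$,*
$$E\max_{k\le n}\|q_FS_k\|\le C\sqrt n\,J_n(F).\tag{2}$$
*The FCLT holds if $\inf_F\limsup_nJ_n(F)=0$. This condition is satisfied under the hypotheses of [HR]. It is also satisfied if $\int_0^1\sup_n\sqrt{\log N_n(\varepsilon,\{0\})}\,d\varepsilon<\infty$.*

For coefficients of order $k^{-\beta}$ and $L^2$ bracketing entropy of order $\varepsilon^{-r}$, the comparison is as follows.

| | [HR] | Theorem 4 |
|---|---|---|
| Schauder basis | required | not required |
| Moments | $2+\kappa$ | $2$ |
| Regularity in time | Lipschitz | regulated |
| Dependence | $\beta>2+1/\kappa$, monotone | $\beta>1$ |
| Entropy | $r<2-2/\beta$ | $r<2-2/(2\beta-1)$ |
| Truncation condition | required | not required |

Theorem 1 is sharp over the class of spaces of type $p$. Particular spaces may allow more, as cotype 2 spaces do in [C]. We leave open the single point $(\alpha,\beta)=(1,\beta_*(1))$, and we do not treat the bootstrap of [HR].

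## 2. Tools

### 2.1 Standard facts

For independent centred $Z_i$ and $1\le p\le2$, symmetrization and Lévy's inequality give
$$\Big\|\max_k\Big\|\sum_{i\le k}Z_i\Big\|\Big\|_p\le C\Big\|\sum_iZ_i\Big\|_p\le C'T_p\Big(\sum_i\|Z_i\|_p^p\Big)^{1/p}.\tag{3}$$
Passing to a quotient does not increase $T_p$.

We use **Pisier's criterion** [LT, §10.1]: a centred $Y$ satisfies the CLT if and only if $\|Y\|_{\rm clt}<\infty$ and $\inf_F\|q_FY\|_{\rm clt}=0$. In particular, the CLT is preserved under limits in $\|\cdot\|_{\rm clt}$.

Let $a=\|Y\|_{\rm clt}$. By (3), $E\max_{r\le N}\|Y^r\|\le Ca\sqrt N$. Markov's inequality and independence give $P(\|Y\|>2Ca\sqrt N)\le1/N$ for all $N$. Hence $P(\|Y\|>x)\le C'a^2/x^2$. Since $\|\bar Y_N\|_{\rm clt}\le a$, integrating tails gives
$$\|\bar Y_N\|_p\le C_p\|Y\|_{\rm clt}\quad(p<2),\qquad E\max_{s\le r}\|Y_s\|\le C\sqrt r\,\max_{s\le r}\|Y_s\|_{\rm clt}.\tag{4}$$
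The second bound needs no independence. For real $Y$, the Marcinkiewicz–Zygmund inequality and the law of large numbers give $\|Y\|_2\le C\|Y\|_{\rm clt}$.

Conditional expectation contracts both $\|\cdot\|_p$ and $\|\cdot\|_{\rm clt}$. Consequently, conditioning $Y$ on a set of innovations does not increase either norm of $\partial_lY$.

Put $\mathcal G_l=\sigma(\eta_j:j>l)$ and
$$P_lY=E[Y\mid\mathcal G_{l-1}]-E[Y\mid\mathcal G_l]=E[\partial_lY\mid\mathcal G_{l-1}].$$
For real $Y\in L^2$ we have the orthogonal expansion $Y-EY=\sum_lP_lY$. As in [W], it follows that centred real $y(\xi_0),z(\xi_0)$ satisfy
$$\sum_{k\in\mathbb Z}|E\,y(\xi_0)z(\xi_k)|\le\sum_h\|\partial_{-h}y(\xi_0)\|_2\ \sum_h\|\partial_{-h}z(\xi_0)\|_2 .\tag{5}$$

### 2.2 A maximal Efron–Stein inequality

Rademacher type gives no control of martingales. We use instead the following theorem of Ivanisvili, van Handel and Volberg [IVV, Theorem 1.2]. If $\Lambda$ is finite, $f$ maps $\{-1,1\}^\Lambda$ to a Banach space, and $p\ge1$, then
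$$E\|f(\epsilon)-Ef(\epsilon)\|^p\le\Big(\frac\pi2\Big)^p\int E\Big\|\sum_{l\in\Lambda}\zeta_l(t)D_lf(\epsilon)\Big\|^p\mu(dt).\tag{6}$$
Here $\epsilon$ is uniform, $\mu$ is a probability measure, and $2D_lf$ is $f$ minus $f$ with the $l$-th sign flipped. For each $t$, the $\zeta_l(t)$ are i.i.d., centred, of variance one, and independent of $\epsilon$.

**Lemma 5.** *Let $B$ have type $p\in[1,2]$, and let $Y_1,\dots,Y_r\in L^p(B)$ be functions of the innovations. For finite $\Lambda\subset\mathbb Z$, let $E^\Lambda$ integrate out $(\eta_l)_{l\in\Lambda}$. Then*
$$\Big\|\max_{k\le r}\Big\|\sum_{i\le k}(Y_i-E^\Lambda Y_i)\Big\|\Big\|_p\le CT_p\sum_{h\in\mathbb Z}\Big(\sum_{i:\,i-h\in\Lambda}\|\partial_{i-h}Y_i\|_p^p\Big)^{1/p}.$$

*Proof.* For $\epsilon\in\{-1,1\}^\Lambda$, let $Y_i(\epsilon)$ be $Y_i$ with $\eta_l$ replaced by $\eta_l'$ whenever $\epsilon_l=-1$. Put $f(\epsilon)=(\sum_{i\le k}Y_i(\epsilon))_{k\le r}\in\ell_\infty^r(B)$. By Jensen's inequality and exchangeability, the left side is at most
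$$\|f(\mathbf 1)-f(-\mathbf 1)\|_p=\|f(\epsilon)-f(-\epsilon)\|_p\le2\|f(\epsilon)-E_\epsilon f\|_p .$$
Apply (6) conditionally on $\eta,\eta'$. The $k$-th coordinate of $\sum_l\zeta_lD_lf$ is
$$\sum_h\ \sum_{i\le k,\ i-h\in\Lambda}\zeta_{i-h}\,D_{i-h}Y_i(\epsilon).$$
For fixed $h$, the inner terms are independent and centred given $\eta,\eta',\epsilon$. Use the triangle inequality in $h$, and then (3) conditionally. The result follows because $E|\zeta_l|^p\le1$ and $2D_lY_i(\epsilon)$ has the law of $\partial_lY_i$. ∎

Take $\Lambda=[-M,n]$ and let $M\to\infty$, so that $E^\Lambda X_i\to0$ in $L^2$. In a space of type 2 we obtain
$$\Big\|\max_{k\le n}\|S_k\|\Big\|_2\le CT_2\sqrt n\,\Theta_0 .\tag{7}$$

### 2.3 Reduction to a bound in quotient spaces

The next lemma uses the classical flat concentration criterion for tightness.

**Lemma 6.** *Suppose that $b\circ H$ satisfies (W) for every $b\in B^*$, and that*
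$$\inf_F\limsup_n\,n^{-1/2}E\max_{k\le n}\|q_FS_k\|=0.\tag{8}$$
*Then the FCLT holds.*

*Proof.* Let $\tilde G_n$ be the polygonal interpolation of $G_n$.

*Finite-dimensional images.* Fix $\pi=(b_1,\dots,b_d):B\to\mathbb R^d$ and put $Y_u=\pi H_u$. Approximate $u\mapsto Y_u$ by step functions with values among the $Y_u$. Then condition these finitely many values on sufficiently many recent innovations. This gives $Y^\nu$ with $a_\nu:=\sup_u\|Y_u-Y_u^\nu\|_2\to0$.

The dependence coefficients of $Y-Y^\nu$ are at most $2\min(\delta_k(Y),a_\nu)$, so their sum tends to 0. By (7), the normalized partial sum processes of $Y^\nu$ approximate those of $Y$ in the supremum norm, uniformly in $n$. By (5), the integrands in (1) converge uniformly in $u$.

Each $Y^\nu$ is finitely dependent and piecewise stationary. It satisfies the FCLT by Donsker's theorem for $m$-dependent sequences, since deleting boundedly many terms makes the pieces independent. The Prokhorov metric is complete and limits of Gaussian laws are Gaussian. Therefore $\pi\tilde G_n$ converges in $C([0,1],\mathbb R^d)$ to a centred Gaussian process with covariance (1).

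*Tightness.* Given $\varepsilon>0$, choose $F$ with $P(\sup_t\|q_F\tilde G_n(t)\|>\varepsilon)<\varepsilon$ for large $n$. Choose $b_1,\dots,b_d$ of norm at most one with $\|y\|\le2\max_j|b_j(y)|$ on $F$. Then
$$\|x\|\le2\max_j|b_j(x)|+3\|q_Fx\|\qquad(x\in B).$$
The sequence $\pi\tilde G_n$ is tight. So for large $n$, with probability at least $1-2\varepsilon$, the path $\tilde G_n$ lies in a fixed finite union of sets of diameter at most $8\varepsilon$. This proves tightness in $C([0,1],B)$, and the first step identifies the limit. Finally, $\sup_t\|G_n(t)-\tilde G_n(t)\|$ is at most the modulus of continuity of $\tilde G_n$ at $1/n$, so it tends to 0 in probability. ∎

**Proof of Theorem 3.** Under (W), the set $\{H_u\}$ is totally bounded in $L^2(B)$. Simple functions are dense, so
$$\inf_F\sup_u\|q_FH_u\|_2=0.\tag{9}$$
The coefficients of $q_FH$ are at most $\min(\delta_k,2\sup_u\|q_FH_u\|_2)$. If $B$ has type 2, then (7) in $B/F$ and dominated convergence give (8), and Lemma 6 applies.

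Conversely, if $B$ does not have type 2, some centred square-integrable variable fails the CLT (Hoffmann-Jørgensen and Pisier; see [LT, Theorem 10.5]). Its i.i.d. copies satisfy (W). ∎

## 3. Proof of Theorem 1

In this section $p<2$, $\gamma<\alpha\le1$ and $\theta=\gamma/\alpha$. Constants depend only on $p$, $\alpha$ and $T_p$.

We first treat independent summands whose laws vary slowly. The exponent $1/p-1/2$ plays a similar role in the Gaussian embedding theorem of [KNVW].

**Lemma 7.** *Let $Z_1,\dots,Z_r$ be centred variables on one probability space, with $\|Z_s\|_{\rm clt}\le a$. Suppose that the variation $V_\alpha$ of the sequence $s\mapsto Z_s$ is at most $v$. If the $\tilde Z_s$ are independent and $\tilde Z_s$ has the law of $Z_s$, then*
$$E\max_{k\le r}\Big\|\sum_{s\le k}\tilde Z_s\Big\|\le C\sqrt r\,(a+v^\theta a^{1-\theta}).$$

*Proof.* Assume $a>0$ and put $Z^0_s=0$. For $l\ge1$, define $Z_1^l=Z_1$ and
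$$Z_s^l=\begin{cases}Z_{s-1}^l&\text{if }\|Z_s-Z_{s-1}^l\|_{\rm clt}\le2^{-l}a,\\ Z_s&\text{otherwise.}\end{cases}$$
Then $\|Z_s-Z_s^l\|_{\rm clt}\le2^{-l}a$, and $s\mapsto Z_s^l$ changes value at most $(2^lv/a)^{1/\alpha}$ times. Thus $Z_s^l-Z_s^{l-1}$ has norm at most $3\cdot2^{-l}a$. It is constant in $s$ on each of $L_l\le1+2(2^lv/a)^{1/\alpha}$ intervals, whose lengths we call $r_1,\dots,r_{L_l}$.

For each $s$, evaluate all variables with index $s$ on a separate independent copy of the probability space. On each interval the differences are then i.i.d. Apply (4) within intervals, (3) across intervals, and then Hölder's inequality:
$$\Big\|\sum_s(\tilde Z_s^l-\tilde Z_s^{l-1})\Big\|_p\le C2^{-l}a\Big(\sum_{j\le L_l}r_j^{p/2}\Big)^{1/p}\le C2^{-l}a\,L_l^\gamma\sqrt r\le C\sqrt r\big(2^{-l}a+2^{-l(1-\theta)}v^\theta a^{1-\theta}\big).$$
Sum over $l\ge1$, and use (3) to pass to the maximum. ∎

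**Proposition 8.** *Put $A=\sup_u\|H_u\|_{\rm clt}$ and $V=V_\alpha$, and assume both are finite. For all $n$,*
$$\frac{E\max_{k\le n}\|S_k\|}{\sqrt n}\le C(A+V^\theta A^{1-\theta})+C\sum_{m\in\mathbb D}\Big[m^\gamma\Theta_m^*+(\sqrt m\,V)^\theta(m^\gamma\Theta_m^*)^{1-\theta}\Big].$$

*Proof.* We use a dyadic decomposition in the spirit of [PU], with independent blocks in place of martingale differences. For $m\in\mathbb D$ and $s\ge0$, let $I_s=(sm,(s+1)m]$, and put
$$X_i^m=E[X_i\mid\mathcal G_{(s-1)m}]\qquad(i\in I_s).$$
By martingale convergence, $X_i=X_i^1+\sum_{m\in\mathbb D}(X_i^{2m}-X_i^m)$ in $L^1$.

The variable $X_i^1$ depends only on $\eta_{i-1},\eta_i$ and has the law of $E[H_{i/n}\mid\eta_{-1},\eta_0]$. Applying Lemma 7 to even and odd $i$ separately gives the first term of the bound.

Now fix $m$ and put $U_i=X_i^{2m}-X_i^m$. For $i\in I_s$ we have $X_i^{2m}=E[X_i\mid\mathcal G_{(s-c)m}]$, where $c=2$ for even $s$ and $c=3$ for odd $s$. Hence
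$$U_i=X_i^{2m}-E^\Lambda X_i^{2m},\qquad \Lambda=((s-c)m,(s-1)m],$$
and $i-l>m$ for all $i\in I_s$ and $l\in\Lambda$.

*One block.* Let $R_s\in\ell_\infty(B)$ be the finite vector of partial sums of $(U_i)_{i\in I_s,\,i\le n}$. Bundle $N$ independent copies of the innovations into a single i.i.d. sequence. Apply Lemma 5 to the normalized sums of the $N$ resulting copies of $X_i^{2m}$. By (4), $\partial_{i-h}$ of such a sum has $L^p$ norm at most $C\delta_h^*$. Taking the supremum over $N$ gives
$$\|R_s\|_{\rm clt}\le C(m\wedge n)^{1/p}\,\Theta_m^* .\tag{10}$$
At most $2n/(m\wedge n)$ blocks meet $[1,n]$. By (4),
$$E\max_s\|R_s\|\le C\sqrt n\,m^\gamma\Theta_m^* .\tag{11}$$

*Complete blocks.* For $I_s\subset[1,n]$, the sum $\sum_{i\in I_s}U_i$ depends only on the innovations with indices in $((s-3)m,(s+1)m]$. These sums are therefore independent when $s$ runs through one residue class modulo 4, and $c$ is constant on such a class. After a shift by $sm$, the sum over $I_s$ has the law of
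$$Z_s=\sum_{t=1}^m\big(E[\,\cdot\mid\mathcal G_{-cm}]-E[\,\cdot\mid\mathcal G_{-m}]\big)\,H\Big(\frac{sm+t}{n},\xi_t\Big).$$
As $s$ runs through the class, each of the $m$ summands has variation at most $2V$. By Minkowski's inequality, $(Z_s)$ has variation at most $2mV$. By (10), Lemma 7 applies with $a=Cm^{1/p}\Theta_m^*$, $v=2mV$ and $r\le n/m$. It bounds the expected maximal partial sum over the class by
$$C\sqrt n\,\big[m^\gamma\Theta_m^*+(\sqrt m\,V)^\theta(m^\gamma\Theta_m^*)^{1-\theta}\big].$$

Every partial sum of $(U_i)$ consists of four such partial sums and at most one incomplete block, which is controlled by (11). Summing over $m$ completes the proof. ∎

**Proof of Theorem 1.** In case (a), take $\alpha=1$ and $V=0$, and note that $\sum_{m\in\mathbb D}m^\gamma\Theta_m^*\le C\sum_kk^\gamma\delta_k^*$. In case (b), the assumed series forces $\sum_{m\in\mathbb D}m^\gamma\Theta_m^*<\infty$. In both cases $A\le\|H_0\|_{\rm clt}+V$, so the bound in Proposition 8 is finite.

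For $b\in B^*$ we have $\|b(Y)\|_2\le C\|b\|\,\|Y\|_{\rm clt}$. Hence $b\circ H$ has summable coefficients and finite $1/\alpha$-variation in $L^2$. It therefore satisfies (W).

An $\varepsilon$-separated subset of $\{H_u\}$ has at most $1+(V/\varepsilon)^{1/\alpha}$ elements, so $\{H_u\}$ is totally bounded for $\|\cdot\|_{\rm clt}$. By Pisier's criterion there are subspaces $F_\nu$ with $A_\nu:=\sup_u\|q_{F_\nu}H_u\|_{\rm clt}\to0$. The process $q_{F_\nu}H$ has variation at most $V$ and coefficients at most $\min(\delta_k^*,2A_\nu)$. Proposition 8 in $B/F_\nu$ and dominated convergence give (8). Lemma 6 now gives the FCLT. ∎

## 4. Proof of Theorem 2

**Lemma 9.** *Let $p\in[1,2)$ and $m\ge1$. There is a finite-dimensional space $B_m$ with $T_p=1$, and a bounded, centred, $B_m$-valued sequence $Z_i=z(\chi_i,\dots,\chi_{i-2m+1})$ with i.i.d. innovations $\chi_i$, such that:*

1. *$\|Z_0\|_{\rm clt}\le Cm$, and $\|\partial_{-k}Z_0\|_{\rm clt}\le C$ for all $k$;*
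2. *more precisely, $\|Z_0\|_{\rm clt}\le Cm^{1/p}$;*
3. *with probability at least $1/2$, $\ \|\sum_{i=1}^mc_iZ_i\|\ge\frac13m^{1/p}\sum_ic_i$ for all $c_i\ge0$.*

*The constant $C$ is universal.*

*Proof.* Put $d=9m^{27}$. Let $\mathcal W$ be the set of vectors in $\{0,\pm1\}^d$ with at most $3m$ nonzero entries. For a complex $d\times d$ matrix $x$, put
$$|x|_{\mathcal W}=\max_{a,a'\in\mathcal W}|a^{\mathsf T}xa'|,$$
and write $|x|_r$ for the entrywise $\ell_r$ norm. Let $B_m$ be the complex interpolation space between $|\cdot|_{\mathcal W}$ and $|\cdot|_2$ with parameter $\vartheta=2-2/p$, regarded as a real space. For $p=1$ its norm is simply $|\cdot|_{\mathcal W}$.

The endpoint spaces have $T_1=1$ and $T_2=1$. Interpolating the map $(x_i)\mapsto\sum\epsilon_ix_i$ gives $T_p(B_m)=1$ [BL, Theorems 4.1.2 and 5.1.2]. Interpolation also gives
$$\|x\|\le|x|_{\mathcal W}^{1-\vartheta}|x|_2^\vartheta,\qquad |a^{\mathsf T}xa|\le(3m)^\vartheta\|x\|\quad(a\in\mathcal W).\tag{12}$$

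Let the $\chi_i$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$, and put
$$y_i=\chi_i+\dots+\chi_{i-m+1},\qquad Z_i=m^{-1/p}\,y_iy_{i-m}^{\mathsf T}.$$

Let $Y=\chi_1y_0^{\mathsf T}$, and let $x$ be a sum of $N$ independent copies of $Y$. Then $E|x|_2^2=Nm$. We claim that
$$E|x|_{\mathcal W}\le Cm\sqrt N.\tag{13}$$

Suppose first that $N\le m^8$. The $Nm$ signed basis vectors that make up the copies of $y_0$ have distinct supports, except with probability at most $m^{18}/d$. When they do, each column of $x$ has at most one nonzero entry, equal to $\pm1$, so $|x|_{\mathcal W}\le3m$. In all cases $|x|_{\mathcal W}\le Nm\le m^9$. Thus $E|x|_{\mathcal W}\le3m+1$.

Now suppose that $N>m^8$. The entries of $Y$ are centred with variance $m/d^2$, and $|Y|_4\le m$. Hence
$$E|x|_4^4\le Nm^4+3N^2m^2/d^2\le2N^2m^{-4}.$$
Since $|x|_{\mathcal W}\le9m^2|x|_4$, this proves (13).

By (12), (13) and Hölder's inequality, $\|Y\|_{\rm clt}\le Cm^{1-\vartheta/2}=Cm^{1/p}$. The variable $m^{1/p}Z_0$ is a sum of $m$ copies of $Y$. Each nonzero $m^{1/p}\partial_{-k}Z_0$ is a difference of two copies of $Y$ or of $Y^{\mathsf T}$. All norms are invariant under transposition, so (1) of the lemma follows.

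By (13), the CLT norm of $y_0y_{-m}^{\mathsf T}$ is at most $Cm^2$ for $|\cdot|_{\mathcal W}$. It is at most $m$ for $|\cdot|_2$. In $B_m$ it is therefore at most $Cm^{2-\vartheta}=Cm^{2/p}$, which gives the second assertion.

With probability at least $1/2$, the $\chi_l$ with $-2m<l\le m$ have distinct supports. Their sum $a$ then belongs to $\mathcal W$, and $a^{\mathsf T}Z_ia=m^{2-1/p}$ for $1\le i\le m$. The third assertion follows from (12). ∎

Write $Z^m$ for this sequence, and let $\eta_i$ carry one innovation $\chi_i$ for each $m$. We work in
$$B=\Big(\bigoplus_{m\in\mathbb D}\ell_p(B_m)\Big)_{\ell_p},$$
which is separable and has $T_p=1$. For $p=1$, it embeds isometrically in $C[0,1]$ by the Banach–Mazur theorem.

**Proof of (a).** Choose an increasing sequence $m_\nu\in\mathbb D$ with $\sum_{k<2m_\nu}(1+\omega_k)\le4^{-\nu}m_\nu^{1+\gamma}$. In particular, $m_\nu^{1/2}\ge4^\nu$. Put
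$$H(\xi_i)=\sum_\nu2^\nu m_\nu^{-1-\gamma}Z_i^{m_\nu},$$
with each term placed in its own copy of $B_{m_\nu}$. The $\nu$-th term has CLT norm at most $C2^\nu m_\nu^{-1/2}\le C2^{-\nu}$, so the marginal satisfies the CLT. Also $\sum_k\omega_k\delta_k^*\le C\sum_\nu2^{-\nu}$. By Lemma 9, $\|G_{m_\nu}(1)\|\ge2^\nu/3$ with probability at least $1/2$. ∎

**Proof of (b).** Increasing $\beta$ if necessary, we may assume $\beta>1+\gamma$. Put $\lambda=(\beta-1-\gamma)/\gamma>0$. The condition $\beta\le\beta_*(\alpha)$ is equivalent to
$$\beta-1/p\ge\alpha\lambda,\tag{14}$$
and the strict inequalities are equivalent as well.

Let $L_m=\lceil m^\lambda\rceil$ and $\phi(x)=\max(0,\min(x,1-x))$. Define the component of $H(u,\xi_i)$ in $\ell_p(B_m)$ to be
$$m^{-\beta}\big(\phi(L_mu-s)\,Z_i^m\big)_{s\ge0}.$$
The components are summable in $\|\cdot\|_{\rm clt}$, so each $H_u$ satisfies the CLT. By Lemma 9,
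$$\delta_k^*\le C\sum_{m\in\mathbb D,\ 2m>k}m^{-\beta}=O(k^{-\beta}),\qquad \|H_u-H_v\|_{\rm clt}\le C\sum_{m\in\mathbb D}m^{1/p-\beta}\min(1,m^\lambda|u-v|).$$
The last sum is $O(|u-v|^\alpha)$. If (14) is strict, this follows from $\min(1,x)\le x^\alpha$. If (14) is an equality, then $\alpha<1$, and splitting the sum at $m^\lambda|u-v|=1$ gives two geometric series.

Take $m\ge2$ and $n=mL_m$. For $0\le s<L_m$, the $(m,s)$ coordinate of $S_n$ is $m^{-\beta}\sum_{t=1}^m\phi(t/m)Z^m_{sm+t}$. Since $\sum_t\phi(t/m)=m/4$, it has norm at least $m^{1+1/p-\beta}/12$ with probability at least $1/2$. So with probability at least $1/3$, at least a quarter of these coordinates are that large. On this event, the $m$-th component of $G_n(1)$ has norm at least
$$\tfrac1{48}L_m^\gamma m^{1+\gamma-\beta}\ge\tfrac1{48}.$$
On a compact subset of $B$, the $m$-th component tends to 0 uniformly as $m\to\infty$. Hence $(G_n(1))_n$ is not tight. ∎

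## 5. Proof of Theorem 4

The function $w$ is continuous, concave and strictly increasing, with $w(0)=0$ and $w(\sigma)\ge\sigma$. In particular, $w(\sigma)/\sigma$ is nonincreasing. Constants in this section are universal.

### 5.1 Finite classes

Fix $N\ge1$ and $M,\sigma>0$. Call a sequence $Y_1,\dots,Y_n$ of $\ell_\infty^N$-valued variables *admissible* if:

- $Y_i$ is a function of $\xi_i$, and $\|Y_i\|\le M$;
- $\|\partial_{i-h}Y_i\|_2\le\delta_h$ for all $h\ge0$;
- $\sum_iEY_i^2\le n\sigma^2$ in each coordinate.

**Lemma 10.** *With $L=1+\log(2N)$, every admissible sequence satisfies*
$$E\max_k\Big\|\sum_{i\le k}(Y_i-EY_i)\Big\|\le C\sqrt{nL}\,w(\sigma)+CML\,\big(w(\sigma)/\sigma\big)^2 .$$

*Proof.* Let $\Phi\le2nM$ be the supremum of $E\max_k\|\sum_{i\ge k}(Y_i-EY_i)\|$ over admissible sequences. It suffices to prove the bound for $\Phi$, once with $w_1$ and once with $w_2$.

Write $Y_i-EY_i=\sum_{h\ge0}d_{i,h}$, where $d_{i,h}=P_{i-h}Y_i$. For fixed $h$, the sequence $d_{n,h},\dots,d_{1,h}$ is a martingale difference sequence. For $s=L+1$, the $\ell_s^N$ and $\ell_\infty^N$ norms agree within a factor $e$, and martingale differences in $\ell_s$ satisfy $E|\sum d_i|_s^2\le Cs\sum E|d_i|_s^2$ [P]. With Doob's inequality this gives
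$$E\max_k\Big\|\sum_{i\ge k}d_{i,h}\Big\|\le C\sqrt{nL}\,\delta_h.\tag{15}$$

We also use a Freedman-type bound. Let $d_i$ be martingale differences in $\ell_\infty^N$, bounded by $2M$, with coordinatewise conditional variances $v_i$. Let $0<\lambda\le1/(2M)$. In each coordinate, $\exp(\pm\lambda\sum d_i-\lambda^2\sum v_i)$ is a supermartingale. The maximal inequality and a union bound give a random variable $Q\ge0$ with $EQ\le L$ such that, for all partial sums and in all coordinates,
$$\Big|\sum d_i\Big|\le Q/\lambda+\lambda\sum_{\text{all }i}v_i.\tag{16}$$

*The bound with $w_2$.* Let $m$ attain the infimum defining $w_2(\sigma)$, so that $m\le(w_2(\sigma)/\sigma)^2$. The variables $\sum_{h<m}d_{i,h}=E[Y_i\mid\mathcal G_{i-m}]-EY_i$ are independent along each residue class modulo $m$. Add (16) over the classes, and use (15) for $h\ge m$:
$$\Phi\le mL/\lambda+\lambda n\sigma^2+C\sqrt{nL}\,\Theta_m .$$
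The choice $\lambda=\min\{\sqrt{mL/n}/\sigma,\ 1/(2M)\}$ gives the claim.

*The bound with $w_1$.* Let $v_{i,h}=E[d_{i,h}^2\mid\mathcal G_{i-h}]$. Then $0\le v_{i,h}\le4M^2$ and $\sum_iEv_{i,h}\le n\sigma^2$ coordinatewise. Moreover,
$$\|\partial_lv_{i,h}\|_2\le4M\|\partial_ld_{i,h}\|_2\le8M\delta_{i-l}.$$
Hence $(v_{i,h}/(8M))_i$ is itself admissible, and $E\|\sum_iv_{i,h}\|\le n\sigma^2+8M\Phi$.

Let $K=\{0\}\cup\{h:\delta_h>\sigma\}$ and $\kappa=|K|$, so that $w_1(\sigma)=\kappa\sigma+\sum_{h\notin K}\delta_h$. Use (16) for $h\in K$ and (15) for the other $h$:
$$\Phi\le\kappa\big(L/\lambda+\lambda n\sigma^2+8\lambda M\Phi\big)+C\sqrt{nL}\sum_{h\notin K}\delta_h .$$
Take $\lambda=\min\{\sqrt{L/n}/\sigma,\ 1/(16\kappa M)\}$ and move the term containing $\Phi$ to the left. This gives $\Phi\le C\sqrt{nL}\,w_1(\sigma)+C\kappa^2ML$, and $\kappa\le w_1(\sigma)/\sigma$. ∎

### 5.2 Chaining

We follow the scheme of Ossiander [O]. As observed in [PR], the truncation must preserve Lipschitz continuity. We achieve this with a recursion on upper envelopes.

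Assume $J_n(F)<\infty$, and put $\varepsilon_j=\inf\{\varepsilon:N_n(\varepsilon,F)<2^{2^j}\}$ for $j\ge0$. Integrating the inequality $\sum_j2^{j/2}\mathbf 1\{\varepsilon<\varepsilon_j\}\le C\sqrt{\log N_n(\varepsilon,F)}$ gives $\sum_j2^{j/2}\varepsilon_j\le CJ_n(F)$. Fix $\tau>0$, and define $\sigma_j\downarrow0$ by $w(\sigma_j)=\varepsilon_j+\tau2^{-j}$. Then
$$\Sigma:=\sum_j2^{j/2}w(\sigma_j)\le C(J_n(F)+\tau).$$

Taking common refinements, we obtain nested partitions $\mathcal A_j$ of $K_F$ such that $\mathcal A_0=\{K_F\}$, $|\mathcal A_j|\le2^{2^{j+1}}$, and $\|\Delta_A\|_{2,n}\le\sigma_j$ for $A\in\mathcal A_j$.

Fix $b\in K_F$. Let $u_j(x)$ be the supremum of $c(x)$ over all $c$ in the cell of $\mathcal A_j$ containing $b$. The $u_j$ are 1-Lipschitz and decrease with $j$. They satisfy $u_j\ge b$ and $\|u_j-b\|_{2,n}\le\sigma_j$. Also $u_0(x)=\|q_Fx\|$. Define
$$M_j=\frac{\sqrt n\,\sigma_j^2}{2^{j/2}w(\sigma_j)},\qquad g_0=u_0,\qquad g_{j+1}=\max(u_{j+1},\,g_j-M_j),\qquad f_j=g_j-g_{j+1}.$$
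By induction, $g_j$ is 1-Lipschitz, $0\le f_j\le M_j$, and
$$0\le g_j-b\le(u_j-b)+\sum_{l<j}(u_l-b)\mathbf 1\{u_l-b>M_l\}.\tag{17}$$

*The links.* Since $f_j\le\min(M_j,g_j-b)$, (17) gives
$$f_j\le(u_j-b)+M_j\mathbf 1\{u_l-b>M_l\text{ for some }l<j\}.$$
For $l<j$ we have $\sigma_l/M_l\le2^{(l-j)/2}\sigma_j/M_j$, because $w(\sigma)/\sigma$ is nonincreasing. By Chebyshev's inequality,
$$\|f_j\|_{2,n}\le\sigma_j+M_j\Big(\sum_{l<j}\sigma_l^2/M_l^2\Big)^{1/2}\le2\sigma_j .$$
As $b$ varies, $f_j$ ranges over at most $2^{2^{j+2}}$ functions, each of them 2-Lipschitz. Apply Lemma 10 to the vector of the functions $f_j/2$, with $\sigma=\sigma_j$ and $M=M_j$:
$$E\max_{b,k}\Big|\sum_{i\le k}\big(f_j(X_i)-Ef_j(X_i)\big)\Big|\le C\sqrt n\,2^{j/2}w(\sigma_j).\tag{18}$$

*The root.* Put $r_h^2=n^{-1}\sum_i\|P_{i-h}u_0(X_i)\|_2^2$. Then $r_h\le\delta_h$ and $\sum_hr_h^2\le\sigma_0^2$, so $\sum_hr_h\le w(\sigma_0)$. Doob's inequality, applied for each $h$, gives
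$$E\max_k\Big|\sum_{i\le k}\big(u_0(X_i)-Eu_0(X_i)\big)\Big|\le C\sqrt n\,w(\sigma_0).\tag{19}$$

*Conclusion.* Since $b\le g_j$ and $Eb(X_i)=0$,
$$b(S_k)\le\sum_{i\le k}\big(g_j(X_i)-Eg_j(X_i)\big)+\sum_{i\le n}E(g_j-b)(X_i).$$
By (17), the last sum is at most $n\sigma_j+n\sum_l\sigma_l^2/M_l=n\sigma_j+\sqrt n\,\Sigma$. Substitute $g_j=u_0-\sum_{l<j}f_l$, take the supremum over $b$ and $k$, and use (18) and (19). This gives
$$E\max_k\|q_FS_k\|\le C\sqrt n\,\Sigma+n\sigma_j .$$
Letting $j\to\infty$ and then $\tau\to0$ proves (2). The FCLT follows from Lemma 6.

Finally, $N_n(\varepsilon,F)$ decreases as $F$ grows, and it equals 1 for $\varepsilon\ge w(2\sup_u\|q_FH_u\|_2)$. By (9), for every finite-dimensional $F_0$ and every $a>0$,
$$\inf_F\limsup_nJ_n(F)\le\limsup_n\int_0^a\sqrt{\log N_n(\varepsilon,F_0)}\,d\varepsilon.\tag{20}$$
Taking $F_0=\{0\}$ and $a\to0$ proves the last assertion of the theorem. The assertion about [HR] is proved in the next section. ∎

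## 6. Comparison with the theorem of Heinrichs and Rodríguez

Let $\Pi_k$ be the basis projections. The entropy assumption of [HR] concerns a class of functions containing $\{b\circ(I-\Pi_k):\|b\|\le1\}$. The size of a function, or of a bracket width, $f$ is $\tilde w(\|f\|_{2,n})$, where
$$\tilde w(\sigma)=\sigma+\sum_{h\ge1}\min(\sigma,D\delta_h)$$
and $D>0$ is fixed. The norm is evaluated on the uncentred observations. Let $N_{[\,]}(\varepsilon)$ be the corresponding bracketing number, and let $a_k$ bound the sizes of the members of the class. They assume that
$$I_k:=\limsup_n\int_0^{a_k}\sqrt{1\vee\log N_{[\,]}(\varepsilon)}\,d\varepsilon\longrightarrow0.$$

**Theorem 4 contains their theorem.** Their moment, Lipschitz and dependence assumptions imply (W). Let $F_k$ be the range of $\Pi_k$. If $a_k=0$, the observations lie in $F_k$ almost surely and $J_n(F_k)=0$. So assume $a_k>0$.

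Every $b\in K_{F_k}$ equals $b\circ(I-\Pi_k)$, so it belongs to their class. If $A\subset K_{F_k}$ lies in one bracket, then $\Delta_A$ is bounded by the width of that bracket. Since $\Delta_A$ is a seminorm, centring the observations at most doubles $\|\Delta_A\|_{2,n}$. Also $w(2\sigma)\le c\,\tilde w(\sigma)$ with $c=2\max(1,1/D)$. Therefore $N_n(c\varepsilon,F_k)\le N_{[\,]}(\varepsilon)$. By (20) with $a=ca_k$,
$$\inf_F\limsup_nJ_n(F)\le cI_k\longrightarrow0 .\qquad∎$$

**Proposition 11.** *For i.i.d. Brownian motions in $C[0,1]$, we have $I_k=\infty$ for every Schauder basis and every $k$.*

*Proof.* Let $W$ be a Brownian motion. For $s\in\{-1,1\}^N$ put
$$b_s(x)=\frac1{2N}\sum_{i=1}^Ns_i\big(x(i/N)-x((i-1)/N)\big),$$
so that $\|b_s\|\le1$. By the Sauer–Shelah lemma, a set $A$ of at least $2^{N/2}$ sign vectors shatters at least $N/10$ coordinates. Conditioning on the corresponding increments of $W$ and using Jensen's inequality, we get
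$$E\Delta_A(W)\ge E\max_{s\in A}b_s(W)\ge\frac1{2N}\cdot\frac N{10}\sqrt{\frac2{\pi N}}=c_0N^{-1/2}.$$
So covering the dual unit ball requires at least $2^{N/2}$ brackets of $L^2$ width less than $c_0N^{-1/2}$. Its bracketing entropy is thus at least $c_1\varepsilon^{-2}$ for small $\varepsilon$.

The functionals $b\circ\Pi_k$ form a bounded finite-dimensional set, whose bracketing entropy is $O(\log(1/\varepsilon))$. Hence the functionals $b\circ(I-\Pi_k)$ also have entropy at least $c_2\varepsilon^{-2}$ for small $\varepsilon$. Since $\tilde w(\sigma)\ge\sigma$ and $a_k>0$, the integral defining $I_k$ diverges. ∎

Brownian motions are the basic noise model in the simulations of [HR], so their theorem does not cover that model. Theorem 1 does. More generally, it covers $H_u=\sum_kA_k(u)\eta_{-k}$ in any separable Banach space, provided that $\eta_0$ satisfies the CLT and that the operator-valued maps $A_k$ have geometrically decaying supremum norms and Lipschitz constants. This follows from $\|A\eta_0\|_{\rm clt}\le\|A\|\,\|\eta_0\|_{\rm clt}$.
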